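\documentclass[letterpaper,10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\title{Claw-free graphs, odd holes, and a short proof of the $\omega$, $\Delta$, $\chi$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
King and Reed proved that every claw-free graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$, using the structure theorem of Chudnovsky and Seymour. We give a short proof from first principles: we find one odd hole by a Kempe chain argument, and average degrees and clique sizes around it.

The proof establishes King's local strengthening of the bound for all claw-free graphs, which King and Reed left open. It also yields a polynomial-time colouring algorithm.
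\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A {\em claw} is an induced $K_{1,3}$, and a graph is {\em claw-free} if it has none. A {\em hole} is an induced cycle of length at least four, and a {\em triad} is a stable set of size three. Two disjoint vertex sets are {\em complete} to each other if all edges between them are present.

Claw-free graphs include the line graphs of multigraphs and the graphs with no triad. Chudnovsky and Seymour described all of them in a long series of papers (see \cite{cs4,cs5}), and many colouring results for the class rest on that description. We show that one of these results does not need it.

\subsection{$\omega$, $\Delta$, and $\chi$}

Write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, clique number and maximum degree of $G$. Write $d(v)$ for the degree of a vertex $v$, and $\omega(v)$ for the size of a largest clique containing $v$. Put
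$$\gamma(G)=\left\lceil\tfrac12(\Delta(G)+1+\omega(G))\right\rceil,\qquad
\gamma_\ell(G)=\max_{v\in V(G)}\left\lceil\tfrac12(d(v)+1+\omega(v))\right\rceil,$$
so that $\gamma_\ell(G)\leq\gamma(G)$.

\begin{conjecture}[Reed \cite{reed98}]\label{con:main}
Every graph $G$ satisfies $\chi(G)\leq\gamma(G)$.
\end{conjecture}

\begin{conjecture}[King \cite{kingthesis}]\label{con:local}
Every graph $G$ satisfies $\chi(G)\leq\gamma_\ell(G)$.
\end{conjecture}

Conjecture \ref{con:main} was proved for line graphs by King, Reed and Vetta \cite{krv07}, and for quasi-line graphs by King and Reed \cite{kr08}. Chudnovsky, King, Plumettaz and Seymour \cite{ckps13} proved Conjecture \ref{con:local} for both classes, and Cranston and Rabern \cite{cr17} gave another proof for line graphs. The result that concerns us is the following.

\begin{theorem}[King and Reed \cite{kr15}]\label{thm:main}
Every claw-free graph $G$ satisfies $\chi(G)\leq\gamma(G)$.
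\end{theorem}

The proof in \cite{kingthesis,kr15} is the only one we know of. It combines the structure theorem, the quasi-line case, the fractional version of Conjecture \ref{con:local}, matching theory, and a reduction on homogeneous pairs of cliques, and then treats the basic classes and compositions in turn. It gives the local bound for claw-free graphs covered by three cliques, but not for all claw-free graphs. We prove the following statement, which contains both that result and Theorem \ref{thm:main}.

\begin{theorem}\label{thm:local}
Every claw-free graph $G$ satisfies $\chi(G)\leq\gamma_\ell(G)$.
\end{theorem}

Our proof quotes no earlier theorem, but several of its ideas have been used before. The starting point, an odd hole through an uncoloured vertex, is due to Aravind, Karthick and Subramanian \cite{aks11}. The closest predecessor of the whole argument is the proof for line graphs in \cite{ckps13}, which moves an uncoloured edge around an odd cycle and sums an inequality along it. Murff and Arsiwalla \cite{ma26} also sum over cliques placed on the edges of an odd cycle, obtaining weaker bounds that hold for all graphs. Carrying Vizing's recolouring arguments over to claw-free graphs goes back to Kierstead and Schmerl \cite{ks83}; our Lemma \ref{lem:twice} is of this kind. Lemma \ref{lem:alone} uses the alternating paths familiar from K\H{o}nig's theorem.

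\subsection{Overview}

In Section \ref{sec:hole} we take a minimum counterexample, and find an odd hole $C$ and a colouring of the other vertices in which two colours have no neighbour on $C$. Every remaining colour is seen once or twice by each vertex of $C$. If we place a clique on each edge of $C$, a simple count gives a contradiction, provided that each colour appears in the cliques at least as often as it is seen just once.

We choose the cliques in Section \ref{sec:cliques}. In Section \ref{sec:runs} we verify the required inequality for every colour that has no vertex adjacent to all of $C$. Such a vertex can exist only when $C$ has length five, and Section \ref{sec:hubs} deals with it and completes the proof. Section \ref{sec:algorithmic} gives the algorithm.

\section{Near-colourings and odd holes}\label{sec:hole}

Until the end of Section \ref{sec:hubs}, $G$ is a counterexample to Theorem \ref{thm:local} with as few vertices as possible, and $k=\gamma_\ell(G)$. Deleting vertices cannot increase $\gamma_\ell$. Hence $G$ is connected and not $k$-colourable, every $G-v$ is $k$-colourable, and
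\begin{equation}\label{eq:k}
d(v)+1+\omega(v)\leq 2k\qquad\text{for all }v\in V(G).
\end{equation}

\subsection{Finding a hole}

A {\em near-colouring} is a proper $k$-colouring of $G-v$ for some $v$. Each colour then appears on the neighbours of $v$ at least once, as $G$ is not $k$-colourable, and at most twice, as $G$ is claw-free. A neighbour of $v$ is {\em solitary} if no other neighbour of $v$ has its colour. There are exactly $2k-d(v)$ solitary neighbours. We may {\em swap} $v$ with any of them, say $u$, by giving $v$ the colour of $u$ and uncolouring $u$.

\begin{lemma}\label{lem:hole}
In any near-colouring, the uncoloured vertex $v$ has two nonadjacent solitary neighbours. Any two such neighbours $a,b$ lie with $v$ on an odd hole whose vertices other than $v$ alternate between the colours of $a$ and $b$. No vertex outside the hole with one of these two colours has a neighbour on it.
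\end{lemma}

\begin{proof}
By (\ref{eq:k}) there are more than $\omega(v)$ solitary neighbours, so they do not form a clique. The colours of $a$ and $b$ induce a subgraph of maximum degree at most two. In it $a$ and $b$ lie in the same component, since otherwise exchanging the two colours on the component of $a$ frees a colour for $v$. Neither $a$ nor $b$ has two neighbours in this component, as these would form a claw with $v$. So the component is a path from $a$ to $b$ of odd length at least three, and $v$ closes it into the required hole.
\end{proof}

By recolouring this hole with the same two colours, we can make any of its vertices the uncoloured one.

Choose a near-colouring that maximizes $\Phi$, the sum of the squares of the sizes of the colour classes. Let $C=c_0c_1\cdots c_{2t}$ be a hole given by Lemma \ref{lem:hole}, with colours $1$ and $2$. Here $t\geq2$, indices are taken modulo $2t+1$, and $e_i$ denotes the edge $c_ic_{i+1}$. Now uncolour $C$, and fix the resulting colouring of $G-C$.

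Let $N$ be the set of vertices outside $C$ with a neighbour in $C$. Colours $1$ and $2$ do not appear on $N$. The letters $\lambda$ and $\mu$ will denote colours in $\{3,\ldots,k\}$, and a {\em $\lambda$-vertex} is a vertex of $N$ with colour $\lambda$. Since any $c_i$ can be made the uncoloured vertex, it has one or two $\lambda$-neighbours. We call $c_i$ {\em private} for $\lambda$ if it has just one, and we let $p(\lambda)$ be the number of such vertices.

\begin{lemma}\label{lem:count}
For each $i$, let $Q_i\subseteq N$ be a clique of common neighbours of $c_i$ and $c_{i+1}$. Let $q(\lambda)$ be the number of pairs $(x,i)$ such that $x\in Q_i$ and $x$ has colour $\lambda$. Then $q(\lambda)<p(\lambda)$ for some $\lambda$.
\end{lemma}

\begin{proof}
We have $\sum_i d(c_i)=2|C|+\sum_\lambda(2|C|-p(\lambda))$ and $\omega(c_i)\geq 2+|Q_i|$. So (\ref{eq:k}) gives
$$2k|C|\ \geq\ \sum_i\bigl(d(c_i)+1+\omega(c_i)\bigr)\ \geq\ (2k+1)|C|+\sum_\lambda\bigl(q(\lambda)-p(\lambda)\bigr).\qedhere$$
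\end{proof}

Our goal is to contradict this lemma by finding cliques with $q(\lambda)\geq p(\lambda)$ for every $\lambda$.

\subsection{The neighbours of the hole}

The {\em arcs} of $x\in N$ are the components of the subgraph of $C$ induced by its neighbours. Since $G$ is claw-free, every arc has at least two vertices, and $x$ has no three pairwise nonadjacent neighbours in $C$. This leaves four types of vertex. (The classification is standard, and the first two names are adapted from \cite{cs4}.)
\begin{itemize}
\item A {\em hat} has one or two arcs, each a single edge. Let $H_i$ be the set of hats having $e_i$ as an arc.
\item A {\em clone} of $c_i$ has the single arc $c_{i-1}c_ic_{i+1}$. Let $D_i$ be the set of these.
\item A {\em gem} has a single arc $c_{i-1}c_ic_{i+1}c_{i+2}$. Let $M_i$ be the set of gems with this arc.
\item A {\em hub} is adjacent to all of $C$. Hubs exist only if $t=2$.
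\end{itemize}
A vertex of $N$ is {\em inner} if all its neighbours lie in $C\cup N$. A vertex with two nonadjacent neighbours in $C$ is inner, as $G$ is claw-free. In particular clones, gems and hubs are inner. A hat is {\em open} if it has two arcs or is not inner, and the edge $e_i$ is {\em open} if $H_i$ contains an open hat. Put
$$L_i=H_i\cup D_i\cup D_{i+1}\cup M_{i-1}\cup M_{i+1}.$$

\begin{lemma}\label{lem:claws}
The following hold for each $i$.
\begin{enumerate}
\item[(a)] $H_i\cup D_{i+1}\cup M_{i+1}$ and $H_i\cup D_i\cup M_{i-1}$ are cliques.
\item[(b)] No vertex of $H_i$ is adjacent to a hub or to a vertex of $M_i$. If a hat exists, the hubs form a clique.
\item[(c)] If $e_i$ is open, then $L_i$ is a clique and $M_i$ is complete to $D_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first set in (a) consists of neighbours of $c_i$ that miss $c_{i-1}$, and the second is symmetric. For (b), a hub or a vertex of $M_i$ adjacent to $h\in H_i$ would be the centre of a claw with leaves $h,c_{i-1},c_{i+2}$. Two nonadjacent hubs would therefore form a claw at $c_i$ with $h$.

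For (c), let $h\in H_i$ be open. Then $h$ has a neighbour $z$ that lies either outside $C\cup N$, or in $C\setminus\{c_{i-2},\ldots,c_{i+3}\}$. Indeed, a second arc of $h$ lies in the path $c_{i+3}\cdots c_{i-2}$, which then has at least three vertices, so the arc contains an internal vertex of that path. Now $z$ is adjacent neither to $c_{i+1}$ nor to any clone or gem whose arc lies within $c_{i-2}\cdots c_{i+3}$. By (a), $h$ is adjacent to all clones and gems in $L_i$. Since they miss $z$, they are pairwise adjacent, and so $L_i$ is a clique. Finally, let $x\in M_i$ and $y\in D_{i-1}$. Then $y$ misses $h$, since otherwise $y,c_{i+1},z$ form a claw at $h$. Also $x$ misses $h$ by (b). As $c_i$ is adjacent to $x$, $y$ and $h$, it follows that $x$ and $y$ are adjacent.
\end{proof}

The next lemma is the only place where we use the maximality of $\Phi$.

\begin{lemma}\label{lem:recolour}
Suppose we uncolour some inner vertices of $N$ and give some vertices of $C$ colours from $\{3,\ldots,k\}$, keeping the colouring proper. Let $U$ be the set of vertices now uncoloured.
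\begin{enumerate}
\item[(a)] $G[U]$ is not bipartite.
\item[(b)] If $t=2$ and each colour is given to as many vertices as it is taken from, then $U$ contains no triad.
\end{enumerate}
\end{lemma}

\begin{proof}
No vertex of $U$ has a neighbour coloured $1$ or $2$, which gives (a). In (b) we have $|U|=5$. Let colours $1$ and $2$ appear $n_1$ and $n_2$ times in $G-C$, say with $n_1\geq n_2$. If $U$ contains a triad, colour it $1$ and colour one more vertex of $U$ with $2$. In this near-colouring the two classes have sizes $n_1+3$ and $n_2+1$, in place of $n_1+2$ and $n_2+2$. All other sizes are unchanged, so $\Phi$ has increased, a contradiction.
\end{proof}

\section{A clique on each edge}\label{sec:cliques}

We would like $Q_i$ to contain the clones of both $c_i$ and $c_{i+1}$, but these need not be adjacent. We therefore select some of them.

\begin{definition}
Let $y$ be a clone of $c_i$ with colour $\lambda$, and let $\varepsilon=\pm1$. Then $y$ {\em serves} the edge $c_ic_{i+\varepsilon}$ if one of the following holds:
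\begin{enumerate}
\item[(S1)] $c_i$ is private for $\lambda$;
\item[(S2)] $t\geq3$ and some gem of colour $\lambda$ has the arc $c_{i-3\varepsilon}c_{i-2\varepsilon}c_{i-\varepsilon}c_i$;
\item[(S3)] $t=2$ and exactly two $\lambda$-vertices have a neighbour in $\{c_i,c_{i+2\varepsilon}\}$, neither of them a hat.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:serve}
The set $S_i$ of clones serving $e_i$ is a clique.
\end{lemma}

\begin{proof}
Each $D_j$ is a clique. So we may suppose that $y\in D_0$ and $z\in D_1$ are nonadjacent and both serve $e_0$. Let their colours be $\lambda$ and $\mu$.

First let $t\geq3$. Suppose $y$ satisfies (S2), with gem $x$. The vertices $x,y,z$ are neighbours of $c_0$, and $y$ misses the other two, so $x$ is adjacent to $z$. But then $c_{-3},c_{-1},z$ form a claw at $x$. Hence $y$ satisfies (S1), and by symmetry so does $z$. In particular $\lambda\neq\mu$. Uncolour $y$ and $z$, and give $c_0$ and $c_1$ the colours $\lambda$ and $\mu$. The uncoloured vertices induce a path, contrary to Lemma \ref{lem:recolour}(a).

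Now let $t=2$. If $\lambda=\mu$ then both clones satisfy (S3), so no other $\lambda$-vertex is adjacent to $c_2$ or $c_4$. Then $c_3$ has no $\lambda$-neighbour, which is impossible. So $\lambda\neq\mu$. Let $Z$ be $\{c_0\}$ if $y$ satisfies (S1), and $\{c_0,c_2\}$ otherwise. Then $Z$ has exactly $|Z|$ neighbours of colour $\lambda$, all inner. Uncolour them and give $Z$ colour $\lambda$. Do the same for $\mu$ with $\{c_1\}$ or $\{c_1,c_4\}$. The triad $\{y,z,c_3\}$ is now uncoloured, contrary to Lemma \ref{lem:recolour}(b).
\end{proof}

Call a colour {\em paired} if $t=2$ and exactly two vertices of $N$ have that colour, neither of them a hat. We define $Q_i$ by the first line below that applies:
$$Q_i=\begin{cases}
L_i&\text{if $e_i$ is open},\\
S_i\cup H_i\cup M_{i+1}&\text{if $e_{i+1}$ is open},\\
S_i\cup M_i&\text{if $t\geq3$, or some vertex of $M_i$ has a paired colour},\\
S_i\cup H_i&\text{otherwise}.
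\end{cases}$$
By Lemmas \ref{lem:claws} and \ref{lem:serve}, each $Q_i$ is a clique of common neighbours of $c_i$ and $c_{i+1}$. From now on $q$ refers to these cliques.

\begin{lemma}\label{lem:cliques}
The cliques $Q_i$ have the following properties.
\begin{enumerate}
\item[(a)] Every clone serving $e_i$ lies in $Q_i$.
\item[(b)] $H_i\subseteq Q_i$ if $e_i$ is open, or if $t=2$ and no vertex of $M_i$ has a paired colour.
\item[(c)] A gem $x\in M_i$ lies in some $Q_j$ if $e_i$ is open, or $t\geq3$, or $x$ has a paired colour.
\item[(d)] $q(\lambda)\geq p(\lambda)$ for every paired colour $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate. In (c), if $e_{i+1}$ is open then $x\in Q_{i+1}$, if $e_i$ is open then $x\in Q_{i-1}$, and otherwise $x\in Q_i$. For (d), a vertex of $C$ is private precisely when it misses one of the two $\lambda$-vertices. Thus each clone contributes two to $p(\lambda)$, each gem one, and each hub nothing. A clone of $c_i$ serves both edges at $c_i$ by (S3), so (d) follows from (a) and (c).
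\end{proof}

We use nothing else about the cliques. These four properties are preserved by rotating or reflecting the numbering of $C$, so we may do this freely.

\section{Colours with no hub}\label{sec:runs}

In this section $\lambda$ is a colour that appears on no hub, and ``private'' refers to $\lambda$. We prove that $q(\lambda)\geq p(\lambda)$.

A $\lambda$-vertex {\em links} $c_i$ and $c_{i+2}$ if it is adjacent to $c_i$, $c_{i+1}$ and $c_{i+2}$. It is then a clone or a gem. It has at most four neighbours in $C$, so it cannot link $c_i$ to both $c_{i-2}$ and $c_{i+2}$. Starting at a private vertex, walk around $C$ along links in one direction for as long as possible, stopping after $t$ links if we get that far. We call this walk the {\em run} of the private vertex. After renumbering $C$, it has the form
$$c_0,\ x_1,\ c_2,\ x_2,\ \ldots,\ x_r,\ c_{2r}\qquad(0\leq r\leq t),$$
where $c_0$ is private and $x_j$ links $c_{2j-2}$ and $c_{2j}$. The {\em length} of the run is $r$. The vertices $x_j$ are distinct. Since $c_0$ has only one $\lambda$-neighbour and no vertex has more than two, the vertices $c_0,c_2,\ldots,c_{2r-2}$ have no $\lambda$-neighbours outside the run.

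\subsection{Runs of length $t$}

\begin{lemma}\label{lem:full}
If some run has length $t$, then $q(\lambda)\geq p(\lambda)$.
\end{lemma}

\begin{proof}
A $\lambda$-vertex outside the run misses $c_0,c_2,\ldots,c_{2t-2}$, so its only arc is $c_{2t-1}c_{2t}$. It would then form a claw at $c_{2t}$ with $x_t$ and $c_0$. Hence $x_1,\ldots,x_t$ are all the $\lambda$-vertices. If $t=2$ then $\lambda$ is paired and we are done, so let $t\geq3$.

Among $x_1,\ldots,x_t$, let there be $a$ clones of private vertices, $b$ other clones, and $m$ gems. They send $4t-a-b$ edges to $C$, so
$$p(\lambda)=2(2t+1)-(4t-a-b)=a+b+2.$$
If $x_j$ is one of the $b$ other clones, then $c_{2j-1}$ is an end of the arc of a gem of colour $\lambda$. So $x_j$ serves an edge by (S2). Each gem $x_i$ has only one neighbour in $C$ besides $c_{2i-2},c_{2i-1},c_{2i}$, and therefore $b\leq m$. Thus $2(a+m)\geq a+b+m=t\geq3$, and $a+m\geq2$. Each of the first $a$ clones serves two edges by (S1). Lemma \ref{lem:cliques} now gives $q(\lambda)\geq 2a+b+m\geq p(\lambda)$.
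\end{proof}

\subsection{Shorter runs}

\begin{lemma}\label{lem:end}
Let $c_0,x_1,\ldots,x_r,c_{2r}$ be a run with $r<t$. Then $c_{2r}$ has exactly one $\lambda$-neighbour $y$ outside the run, and $y$ is either an open hat or a clone of $c_{2r}$ that serves an edge.
\end{lemma}

\begin{proof}
The set $Z=\{c_0,c_2,\ldots,c_{2r}\}$ is stable. Its $\lambda$-neighbours are $x_1,\ldots,x_r$ and at most one more vertex $y$, whose only neighbour in $Z$ is $c_{2r}$. Such a $y$ links $c_{2r}$ to nothing, so it is a hat or a clone of $c_{2r}$. If $y$ is an open hat we are done. Otherwise all the $\lambda$-neighbours of $Z$ are inner. Uncolour them, and give $Z$ colour $\lambda$. By Lemma \ref{lem:recolour}(a) there is an uncoloured odd cycle $O$.

The uncoloured vertices outside $C$ form a stable set, so each one on $O$ has two neighbours in $C\setminus Z$. It is therefore a gem $x_j$ or a clone $y$, and these two neighbours are $c_{i-1}$ and $c_{i+1}$ for some $c_i\in Z$. Say that it {\em replaces} $c_i$. Substituting $c_i$ for it, in each case, turns $O$ into a closed walk of odd length in $C$. Such a walk visits every vertex of $C$, so all $r+1$ vertices of $Z$ are replaced.

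It follows that $y$ exists and is a clone, and that $x_1,\ldots,x_r,y$ replace different vertices. If $r=0$, then $y$ satisfies (S1). If $r\geq1$, then $x_r$ replaces $c_{2r-2}$, so its arc is $c_{2r-3}\cdots c_{2r}$. Thus $y$ satisfies (S2) if $t\geq3$. If $t=2$, then $Z=\{c_0,c_2\}$ shows that $y$ satisfies (S3).
\end{proof}

We say that this run {\em ends at} $(y,c_{2r})$. Different runs have different ends, because we can retrace a run from its end: repeatedly follow the other $\lambda$-neighbour of the current vertex of $C$, until a private vertex is reached.

\begin{lemma}\label{lem:twice}
Let $h\in H_i$, and suppose that runs of length less than $t$ end at both $(h,c_i)$ and $(h,c_{i+1})$. Then $M_i$ contains a $\lambda$-vertex.
\end{lemma}

\begin{proof}
Suppose not, and number $C$ so that the arc in question is $c_{2t}c_0$. By Lemma \ref{lem:claws}(a), no clone or gem of colour $\lambda$ is adjacent to both $c_{2t}$ and $c_0$. So for some $r,s<t$, the two runs meet $C$ in
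$$Z=\{c_0,c_2,\ldots,c_{2r}\}\quad\text{and}\quad Z'=\{c_{2t},c_{2t-2},\ldots,c_{2t-2s}\},$$
and start at the private vertices $c_{2r}$ and $c_{2t-2s}$. Nothing links $c_{2r}$ to $c_{2r+2}$, so $2r<2t-2s$. Let $X$ be the set of links of the first run, let $Y=\{c_1,c_3,\ldots,c_{2r+1}\}$, and let $W=X\cup Y$. Define $X'$, $Y'$ and $W'$ symmetrically. The $\lambda$-neighbours of $Z$ are $h$ and the vertices of $X$. The vertices of $X$ are inner, and their neighbours in $C$ lie in $Y\cup Z$. In particular $X\cap X'=\emptyset$.

Give $c_1,c_3,\ldots,c_{2t-1}$ colour $1$, and let $F$ be the subgraph of $G$ induced by colours $1$ and $\lambda$. Two neighbours of $h$ in $F$ would form a claw with $c_0$. So the component $P$ of $F$ containing $h$ is a path with $h$ as an end.

We claim that $P$ meets $W$. If it does not, exchange $1$ and $\lambda$ on $P$. Then give colour $2$ to $X\cup\{c_{2r+2},c_{2r+4},\ldots,c_{2t}\}$ and colour $\lambda$ to $Z$. This is a proper $k$-colouring of $G$, a contradiction. By symmetry $P$ also meets $W'$.

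Consider an edge of $F$ that leaves $W$. It joins a vertex of $Y$ to a $\lambda$-vertex $u\notin X$. The corresponding arc of $u$ is not $c_{2t}c_0$, so it avoids $Z$. Hence that arc begins $c_{2r+1}c_{2r+2}$, and the edge is $c_{2r+1}u$. Two such vertices $u$ would form a claw at $c_{2r+1}$ with $c_{2r}$. So at most one edge of $F$ leaves $W$, and since $h\notin W$, the other end of $P$ lies in $W$. By symmetry it lies in $W'$ too.

Thus $Y\cap Y'\neq\emptyset$, which forces $c_{2r+2}\in Z'$. The arc of any $u$ as above now meets $Z'$, so $u\in X'$. Likewise an edge of $F$ leaving $W'$ ends in $X$. Hence no edge of $F$ leaves $W\cup W'$. But $P$ starts outside this set and meets it, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nohub}
If no hub has colour $\lambda$, then $q(\lambda)\geq p(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:full} we may assume that all $p(\lambda)$ runs have length less than $t$. We assign them distinct pairs counted by $q(\lambda)$, using Lemmas \ref{lem:cliques} and \ref{lem:end}.

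If a run ends at a clone $y$, it is the only run to do so, and $y$ lies in some $Q_j$. We assign it $(y,j)$. Any other run ends at $(h,c_i)$ or $(h,c_{i+1})$ for some open hat $h\in H_i$. Then $e_i$ is open, $h\in Q_i$, and $h$ is the only $\lambda$-vertex in the clique $H_i$. We assign $(h,i)$ to one such run. If there are two, Lemma \ref{lem:twice} gives a $\lambda$-vertex $x\in M_i$. It lies in some $Q_j$ since $e_i$ is open, and we assign $(x,j)$ to the second run.
\end{proof}

\section{Colours with a hub}\label{sec:hubs}

It remains to consider a colour $\lambda$ that appears on a hub, so now $t=2$. We first rule out two configurations. In both we leave a hub uncoloured and apply Lemma \ref{lem:hole} to it. Recall that every neighbour of a hub lies in $C\cup N$ and is not a hat.

\begin{lemma}\label{lem:alone}
No hub is the only vertex of its colour in $N$.
\end{lemma}

\begin{proof}
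Call $u\in N$ {\em bare} if $u$ is not a hat and $G-C-u$ has a $k$-colouring in which some three colours do not appear on $N$. A bare vertex $u$ is a hub, since otherwise we could finish the colouring by giving those three colours to $C\cup\{u\}$. If the lemma fails then a bare vertex exists. Choose one, $w$, of minimum degree. Take a colouring showing that $w$ is bare, and extend it to $C$ with the three colours.

Let $S$ be the set of solitary neighbours of $w$. Exactly one of them is in $C$. Swapping shows that the others are bare, so they are hubs. By Lemma \ref{lem:hole} there are nonadjacent $a,b\in S$, and both must be hubs. So by Lemma \ref{lem:claws}(b) there are no hats, and as $G$ is connected, $V(G)=C\cup N$. Any two non-neighbours of $w$ have at least three neighbours in $C$ each, hence a common one, and so they are adjacent. Thus the non-neighbours of $w$ form a clique. Consequently each $z\in S$ shares its colour with at most one other vertex, its {\em mate}, and the mates form a clique.

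For $u,z\in S$, write $u\to z$ if $z$ has a mate that is not adjacent to $u$. Let $R$ be the set of all $z\in S$ for which there is a path $u_0\to\cdots\to u_m=z$, with $m\geq0$, such that $u_0$ has no mate. Given such a path, give each $u_j$ with $j<m$ the old colour of $u_{j+1}$, and give $z$ the old colour of $u_0$. This is a near-colouring with the same solitary neighbours, in which $z$ is alone in its colour class. By Lemma \ref{lem:hole}, $z$ is adjacent to every other vertex of $S$. Hence $R$ is a clique and $a\notin R$.

By the definition of $R$, every vertex of $S\setminus R$ has a mate, and these mates are complete to $R$. Together with $R$ they form a clique of size $|S|=2k-d(w)$, which contains the mate $a'$ of $a$. The hole through $a,w,b$ given by Lemma \ref{lem:hole} contains $a'$, and recolouring this hole shows that $a'$ is bare. So $d(a')\geq d(w)$ and $\omega(a')\geq 2k-d(a')$, contrary to (\ref{eq:k}).
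\end{proof}

\begin{lemma}\label{lem:hubhat}
The $\lambda$-vertices do not consist of one hub and one hat.
\end{lemma}

\begin{proof}
Suppose they are a hub $w$ and a hat $h\in H_2$. If $h$ is inner, uncolour $w$ and $h$ and give $c_0,c_2$ colour $\lambda$. This leaves the triad $\{h,c_1,c_4\}$ uncoloured, contrary to Lemma \ref{lem:recolour}(b). So $e_2$ is open. By Lemma \ref{lem:claws}, $L_2$ is a clique and the hubs form a clique.

Uncolour $w$, and colour $c_0,c_1,c_2,c_3,c_4$ with $1,\lambda,1,2,\lambda$ respectively. Suppose that, without changing the classes of $1$, $2$ and $\lambda$, we reach a near-colouring whose uncoloured vertex $y$ is in $N$ and is not a hat. We claim that $y$ is a hub or lies in $L_2$. If $y$ misses $c_3$, we can colour it $2$. If $y$ misses $c_2$, we can colour it $1$ after recolouring $c_0$ with $2$. If $y\in M_2$, then $y$ misses $h$, and we can give $y$ and $c_0$ colour $\lambda$ after colouring $c_1,c_2,c_3,c_4$ with $1,2,1,2$. Each of these would $k$-colour $G$, so the claim holds.

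By swapping, the claim applies to every solitary neighbour of $w$ other than $c_3$. Hence of two nonadjacent solitary neighbours, one is a hub $a$ and the other is a vertex $b\in L_2$. On the hole given by Lemma \ref{lem:hole}, let $b'$ be the neighbour of $a$ other than $w$. It has the colour of $b$, so it misses both $w$ and $b$. Therefore it is neither a hub nor in $L_2$. But $b'$ is adjacent to the hub $a$, so it is a vertex of $N$ that is not a hat, and recolouring the hole makes it the uncoloured vertex. This contradicts the claim.
\end{proof}

\begin{lemma}\label{lem:hub}
If a hub $w$ has colour $\lambda$, then $q(\lambda)\geq p(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cliques}(d) we may assume that $\lambda$ is not paired. By Lemmas \ref{lem:alone} and \ref{lem:hubhat}, there are then at least two $\lambda$-vertices besides $w$. Their arcs are disjoint, since no vertex of $C$ has three $\lambda$-neighbours. If these arcs cover $C$, then $p(\lambda)=0$. Otherwise there are exactly two such vertices, say $h\in H_1$ and $h'\in H_3$, and $p(\lambda)=1$. It suffices to show that $h\in Q_1$.

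If not, then by Lemma \ref{lem:cliques}(b), $h$ is inner and some $x\in M_1$ has a paired colour $\mu$. Uncolour $w$, $h$ and both $\mu$-vertices. Give $c_0,c_2$ colour $\lambda$, and give $c_1,c_3$ colour $\mu$. By Lemma \ref{lem:claws}(b), the uncoloured set $\{x,h,c_4\}$ is a triad, contrary to Lemma \ref{lem:recolour}(b).
\end{proof}

\subsection{Proving the main result}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
Lemmas \ref{lem:nohub} and \ref{lem:hub} show that $q(\lambda)\geq p(\lambda)$ for every $\lambda\in\{3,\ldots,k\}$, which contradicts Lemma \ref{lem:count}. So there is no counterexample to Theorem \ref{thm:local}. Theorem \ref{thm:main} follows because $\gamma_\ell(G)\leq\gamma(G)$.
\end{proof}

\section{Algorithmic considerations}\label{sec:algorithmic}

King and Reed \cite{kr15} also showed that a $\gamma(G)$-colouring of a claw-free graph can be found in polynomial time. Our proof gives this for $\gamma_\ell(G)$.

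\begin{theorem}
A claw-free graph $G$ can be coloured with at most $\gamma_\ell(G)$ colours in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices. We add them one at a time, maintaining a $k$-colouring of those added so far, where $k\leq\gamma_\ell(G)$ and initially $k=1$. When a vertex is added, we have a near-colouring of its component $G'$ in the current graph. Sections \ref{sec:hole}--\ref{sec:hubs} use minimality only to obtain connectivity and one near-colouring, so we can follow them in $G'$. Each contradiction reached there exhibits one of the following:
\begin{enumerate}
\item a $k$-colouring of $G'$;
\item a near-colouring of $G'$ with larger $\Phi$ (Lemma \ref{lem:recolour}(b));
\item a vertex $u$ and a clique $K\ni u$ with $d_{G'}(u)+1+|K|>2k$ (Lemmas \ref{lem:hole}, \ref{lem:count} and \ref{lem:alone}).
\end{enumerate}
The steps consist of adjacency tests, path searches and explicit recolourings, applied to polynomially many choices of vertices and colours. The one other extremal choice is that of $w$ in Lemma \ref{lem:alone}. There we start with any bare vertex, and repeat with $a'$ in place of $w$ whenever $d(a')<d(w)$. So we reach one of the three outcomes in polynomial time.

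In the first case we move on to the next vertex. In the second we restart from the new near-colouring, which happens at most $n^2$ times per vertex since $\Phi\leq n^2$. In the third, $\gamma_\ell(G)\geq k+1$, so we may increase $k$ and give the uncoloured vertex the new colour.
\end{proof}

\section{Conclusion}

Conjectures \ref{con:main} and \ref{con:local} remain open for general graphs. Within the claw-free graphs, a natural next target is the conjecture of Edwards and King \cite{ek14}, in which $d(v)+1+\omega(v)$ is averaged over the two ends of an edge. The sum in Lemma \ref{lem:count} is already an average over the edges of $C$. However, Lemmas \ref{lem:hole} and \ref{lem:alone} apply (\ref{eq:k}) at a single vertex, so a further argument would be needed.

\end{document}
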